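\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\U}{\mathrm U}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\sect}[1]{\par\vspace{0.8cm}\noindent{\large\bf #1}\nopagebreak\par\vspace{0.1cm}}
\newcommand{\no}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pr}{\par\smallskip\noindent{\sc Proof. }}

\title{\bf The spinor group of an abelian variety and mirror symmetry: a short proof}
\author{Claude}
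\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\sect{Introduction.}

\no{0.1.} We give a short proof of the theorem of Golyshev, Lunts and Orlov \cite{GLO} which determines the algebraic group generated by the derived autoequivalences of an abelian variety and exhibits it as the mirror of the Hodge group.

Let $A=V/\Ga$ be a complex abelian variety of dimension $n$. Put
$$H=H^*(A,\Z)=\textstyle\bigwedge\Ga^*,\qquad \La=\Ga\oplus\Ga^*=H_1(A\times\wh A,\Z).$$
Subscripts $\Q,\R,\C$ denote extension of scalars. The lattice $\La$ carries the form $Q((l,x),(l',x'))=x(l')+x'(l)$, and $\La_\R$ carries the complex structure $J(l,x)=(Jl,-x\circ J)$. The theorem concerns four objects.

\smallskip\noindent 1. The image $Spin(A)\subset\GL(H_\Q)$ of the group of exact $\C$-linear autoequivalences of $D^b(A)$.

\smallskip\noindent 2. The Mukai--Polishchuk group $\U(A)$ of isometries of $\La$ which commute with $J$.

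\smallskip\noindent 3. The Neron--Severi Lie algebra $\g_{NS}(A)\subset\mathfrak{gl}(H_\Q)$ of \cite{LL}. It is generated by the Lefschetz triples $(e_\kappa,h,f_\kappa)$ of the rational ample classes $\kappa$.

\smallskip\noindent 4. The Hodge group $Hdg_A$, viewed in $\GL(H_\Q)$. It is the smallest $\Q$-subgroup whose real points contain the circle induced by $e^{\theta J}$, $\theta\in\R$.

\smallskip
A bar over a group denotes its Zariski closure. The cohomology $H$ is the spinor module of $\La$, so $\so(\La_\Q)$ acts faithfully on both $\La_\Q$ and $H_\Q$ (1.2).

\no{0.2.} An {\it algebraic pair} $(A,\omega)$ is given by a class $\omega=\eta+i\kappa\in NS(A)_\C$ with $\kappa$ or $-\kappa$ in the ample cone. It determines a second complex structure $I_\omega$ on $\La_\R$ (3.2). A {\it mirror symmetry} between $(A,\omega_A)$ and $(B,\omega_B)$ is an isometry $\alpha:\La_A\to\La_B$ which takes $J_A$ to $I_{\omega_B}$ and $I_{\omega_A}$ to $J_B$. It induces an isomorphism of spinor modules $\beta:H^*(A,\Z)\to H^*(B,\Z)$, unique up to sign (1.1).

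\no{0.3 Theorem.} {\it Let $A$ be a complex abelian variety of dimension $n$.

\smallskip\noindent a) $Spin(A)$ is a subgroup of $Spin(\La,Q)\subset\GL(H)$. Its action on $\La$ is a homomorphism $r:Spin(A)\to\U(A)$ with kernel $\{\pm1\}$.

\smallskip\noindent b) One has
$$\Lie\ol{Spin(A)}=\g_{NS}(A)\ \text{ in }\mathfrak{gl}(H_\Q),\qquad
\Lie\ol{\U(A)}=\g_{NS}(A)\ \text{ in }\mathfrak{gl}(\La_\Q),$$
and this Lie algebra is semisimple.

\smallskip\noindent c) For a mirror symmetry between $(A,\omega_A)$ and $(B,\omega_B)$,
$$\beta\,Hdg_A\,\beta^{-1}\subseteq\ol{Spin(B)},\qquad \beta^{-1}Hdg_B\,\beta\subseteq\ol{Spin(A)}.$$
The map $\beta$ preserves the parity of degrees if $n$ is even and reverses it if $n$ is odd.}

\smallskip
In the numbering of the arXiv version of \cite{GLO}, part a) is the diagram of 0.3.3, part b) is 7.2 and 7.2.1a), and part c) is 9.3.2 and 9.3.3.

\no{0.4.} The original proof of a) starts from Orlov's structure theorem for equivalences of abelian varieties \cite{Or2}. For b), one reduces to a power of a simple abelian variety and runs through the four types of Albert. The list of real groups from \cite{Po1} is matched with the list of Lie algebras from \cite{LL}, and the Borel density theorem is applied. The later account \cite[Theorem 1.1]{Lu} still explains b) by a comparison of these lists, and \cite[\S1.3]{Po2} also takes the structure of the group from Albert's classification.

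Our proof uses none of these results. Two observations take their place.

\smallskip\noindent 1. The kernel $E$ of an autoequivalence has $\dim\Ext^1(E,E)\le 2n$, as the diagonal does. This forces enough linear relations on $\ch(E)$ to give a).

\smallskip\noindent 2. Let $\fu$ be the centralizer of $J$ in $\so(\La_\Q)$. Then $\g_{NS}(A)_\R$ is an ideal of $\fu_\R$ containing $I=I_\omega$, and every $X\in\fu_\R$ which anticommutes with $I$ equals $-\frac12[I,IX]$. So this ideal contains all noncompact directions of $\fu_\R$. What remains of $\U(A)$ is bounded and discrete, hence finite.

\no{0.5.} Several ingredients come from earlier work. The spinorial description of Lefschetz operators is in \cite{LL}, and conjugating twists by the Fourier transform goes back to Mukai \cite{Mu}. Lemma 2.2 is the degree one case of a known relation between obstruction maps and Chern characters \cite{BF}, \cite{Hua}; Markman \cite{Ma} uses that relation on abelian varieties. We prove the case we need.

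The argument for a) is an infinitesimal counterpart of the derived invariance of $A\times\wh A$ \cite{Or2}, \cite{Ro}. The closest method is that of Taelman \cite{Ta}, who obtains rational invariants of holomorphic symplectic varieties from the action of Hochschild cohomology. Our dimension count avoids the Hochschild comparison theorems used there. Topological $K$-theory is used for integrality as in \cite{AT}.

Polar decomposition is classical. It occurs in the Appendix of \cite{GLO}, and the definite form of 3.2 occurs in \cite[9.4]{GLO}, but neither is applied there to b). A compactness argument for Hodge structures of K3 type is in \cite[\S3]{Lu}.

\no{0.6.} Section 1 collects linear algebra. Part a) is proved in section 2, part b) in sections 3 and 4, and part c) in section 6.

Section 5 and the Appendix are not needed for Theorem 0.3. Section 5 derives the theorem on the Siegel domain \cite[8.2]{GLO} from Lemma 3.3. The Appendix identifies $r$ with Orlov's homomorphism, whose surjectivity is quoted from \cite{Or2}, as it is in \cite{GLO}. We do not discuss which pairs admit a mirror.

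\sect{1. Some preliminaries on the spinor representation.}

\no{1.1.} Let $\lambda=(l,x)\in\La$ act on $H$ by $y\mapsto\iota_ly+x\cup y$, where $\iota_l$ is contraction. Then $\lambda\mu+\mu\lambda=Q(\lambda,\mu)$. We regard $\La$ as a subgroup of $\End(H)$. Evaluation on $H^0$ and $H^1$ shows that $\La_\C\cap\End(H)=\La$.

The resulting map from the Clifford algebra $Cl(\La,Q)$ to $\End(H)$ is an isomorphism. Indeed, for a lattice $\Ga$ of rank one with dual generators $l,x$, the operators $x,l,xl,lx$ are the four matrix units, and the general case is a graded tensor product of these. So only scalars commute with $\La$. Also, every module over $\End(H)$ has the form $H\otimes N$ for an abelian group $N$. Hence for an isometry $\alpha:\La_A\to\La_B$ there is an isomorphism $\beta:H_A\to H_B$, unique up to sign, with $\beta\lambda\beta^{-1}=\alpha(\lambda)$.

Put $\langle y,z\rangle=(-1)^{k(k-1)/2}\int y\cup z$ for $y\in H^k$. Cup product with $x$ is self-adjoint for this pairing. So is $\iota_l$, because $\int\iota_l(y\cup z)=0$. Thus adjunction is the anti-involution of the Clifford algebra which fixes $\La$. Therefore $Spin(\La,Q)$ is the group of even automorphisms of $H$ which normalize $\La$ and preserve $\langle\ ,\ \rangle$.

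\no{1.2.} The identity $[\frac12[\lambda,\mu],\nu]=Q(\mu,\nu)\lambda-Q(\lambda,\nu)\mu$ shows that every $X\in\so(\La_\Q)$ is given by the bracket with a traceless operator on $H_\Q$. This operator is unique by 1.1, and we denote it again by $X$. This is the spinor representation. For example, $J$ acts on $H_\R$ as the derivation extending its action on $V^*$, since that derivation is traceless and has the required brackets.

The element $h=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$ acts on $H^k$ as $k-n$. It grades $\so(\La_\Q)$ in degrees $-2,0,2$. The part of degree $2$ is $\bigwedge^2\Ga_\Q^*=H^2(A,\Q)$, acting by cup product. The part of degree $-2$ is $\bigwedge^2\Ga_\Q=H^2(\wh A,\Q)$, where $l\wedge l'$ acts as $\iota_l\iota_{l'}$.

View $\kappa\in H^2(A,\R)$ as the map $V\to V^*$, $l\mapsto\iota_l\kappa$, and put
$$e_\kappa=\begin{pmatrix}0&0\\-\kappa&0\end{pmatrix},\qquad
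f_\kappa=\begin{pmatrix}0&-\kappa^{-1}\\0&0\end{pmatrix},$$
the latter for nondegenerate $\kappa$. Then $e_\kappa$ acts on $H_\R$ as cup product with $\kappa$, and $[e_\kappa,f_\kappa]=h$. So $(e_\kappa,h,f_\kappa)$ is the Lefschetz triple of $\kappa$.

\no{1.3.} A class $\xi\in H^*(A\times B,\C)$ defines the map $v_\xi(y)=p_{2*}(p_1^*y\cup\xi)$. Let $\varepsilon$ be $(-1)^k$ on $H^k$, and put $(l,x)^-=(-l,x)$. For $(\lambda,\mu)\in\La_{A,\C}\oplus\La_{B,\C}=\La_{A\times B,\C}$ we have
\begin{equation}\label{corr}
v_{(\lambda,\mu)\xi}=(v_\xi\,\lambda^-+\mu\,v_\xi)\,\varepsilon .
\end{equation}
To check this, take $\xi=a\otimes b$, so that $v_\xi(y)=(\int ya)\,b$. For $y\in H^k$ we have $\int yxa=(-1)^k\int xya$ and $\int y\,\iota_la=-(-1)^k\int(\iota_ly)a$. Moving $\mu$ past $a$ gives the sign $(-1)^{\deg a}$, which is $(-1)^k$ whenever $\int ya\ne0$.

\sect{2. Autoequivalences and their action on cohomology.}

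\no{2.1.} We use the following standard facts. All varieties in them are abelian.

\smallskip\noindent 1. Every equivalence $D^b(A)\to D^b(B)$ is a Fourier--Mukai functor $\Phi_E$, with kernel $E$ unique up to isomorphism \cite{Or1}. The assignment $\Phi_E\mapsto\phi_E:=v_{\ch(E)}$ respects composition; this is how $Spin(A)$ is defined. The map $\phi_E$ is even and preserves the Mukai pairing \cite[5.32, 5.44]{Huy}. That pairing is $\langle\ ,\ \rangle$ in even degrees and $i\langle\ ,\ \rangle$ in odd degrees.

\smallskip\noindent 2. The Poincar\'e bundle $P$ is the kernel of an equivalence \cite{Mu}. Its class is $c_1(P)=\sum x_j\cup l_j$, where $x_j$ and $l_j$ are dual bases of $H^1(A,\Z)=\Ga^*$ and $H^1(\wh A,\Z)=\Ga$.

\smallskip\noindent 3. Chern characters on a torus are integral. Indeed, by the K\"unneth theorem \cite{At} its topological $K^0$ is generated as a ring by line bundles pulled back from real $2$-tori, and these have $\ch=1+c_1$.

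\smallskip\noindent 4. For $E\in D^b(Y)$, the trace $\tr:\Ext^*(E,E)\to H^*(\cO_Y)$ is $H^*(\cO_Y)$-linear and kills graded commutators. If $a\in\Ext^1(E,E\otimes\Omega^1_Y)$ is the Atiyah class, scaled by the usual constant, then $\ch(E)=\tr e^a$ in $\bigoplus H^p(\Omega^p_Y)$. See \cite[10.1]{HL} and \cite{BF}.

\no{2.2 Lemma.} {\it Let $Y$ be an abelian variety and $E\in D^b(Y)$. Let $W_Y=H^0(T_Y)\oplus H^1(\cO_Y)$ be the $i$-eigenspace of $J$ in $\La_{Y,\C}$. Then the linear map
$$W_Y\to H^*(Y,\C),\qquad w\mapsto w\cdot\ch(E),$$
has rank at most $\dim\Ext^1(E,E)$.}

\pr Since $\Omega^1_Y$ is trivial, $a$ is an even element of the graded tensor product algebra $\Ext^*(E,E)\otimes H^0(\Omega_Y^*)$. The trace maps this algebra to $H^*(\cO_Y)\otimes H^0(\Omega^*_Y)=H^*(Y,\C)$. Let $w=(l,x)\in W_Y$. Contraction with $l$ is an odd derivation of both algebras and commutes with the trace. As the trace kills graded commutators, $\iota_l\tr e^a=\tr((\iota_la)e^a)$. Hence
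$$w\cdot\ch(E)=\tr\big((\iota_la+x\cdot\mathrm{id}_E)\,e^a\big),$$
and $\iota_la+x\cdot\mathrm{id}_E$ lies in $\Ext^1(E,E)$. $\Box$

\no{2.3. Proof of Theorem 0.3 a).} Let $\Phi_E$ be an autoequivalence of $D^b(A)$, and put $\phi=\phi_E$, $W=W_A$. Convolution with $E$ is an autoequivalence of $D^b(A\times A)$, its inverse being convolution with the kernel of $\Phi_E^{-1}$. It takes $\cO_\Delta$ to $E$. The local-to-global sequence for $\Ext$ therefore gives
$$\dim\Ext^1(E,E)=\dim\Ext^1(\cO_\Delta,\cO_\Delta)\le h^1(\cO_A)+h^0(T_A)=2n .$$
The space $W_{A\times A}=W\oplus W$ has dimension $4n$. By Lemma 2.2 and (\ref{corr}), the pairs $(\lambda,\mu)\in W\oplus W$ satisfying
$$\mu=-\phi\,\lambda^-\phi^{-1}$$
form a space of dimension at least $2n=\dim W$. Such a pair is determined by $\lambda$, so every $\lambda\in W$ occurs. As $\lambda\mapsto\lambda^-$ preserves $W$, we get $\phi W\phi^{-1}=W$. Since $\phi$ is real, it normalizes $\ol W$ as well.

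Thus conjugation by $\phi$ preserves $\La_\C=W\oplus\ol W$ and commutes with $J$. It preserves $Q$, which is the anticommutator. It preserves $\La=\La_\C\cap\End(H)$, because $\phi$ and $\phi^{-1}$ are integral by 2.1(3). So it is an element $r(\phi)$ of $\U(A)$. By 1.1 and 2.1(1), $\phi\in Spin(\La,Q)$. If $r(\phi)=1$, then $\phi$ is a scalar in $\GL(H)$, that is $\pm1$. The shift functor gives $-1$. $\Box$

\no{2.4 Lemma.} {\it Regard $NS(A)$ and $NS(\wh A)$ as subgroups of $\so(\La_\Q)$, of degrees $2$ and $-2$. If $X$ lies in either of them, then the operator $e^X$ on $H_\Q$ belongs to $Spin(A)$.}

\pr Tensoring with a line bundle $L$ acts as cup product with $e^{c_1(L)}$. This settles the case of $NS(A)$.

For $l\in\Ga$, contraction along $A$ gives $\iota_lc_1(P)=l\in H^1(\wh A,\Z)$, hence $\iota_l\ch(P)=l\cup\ch(P)$. By (\ref{corr}), the map $\phi_P:H^*(\wh A)\to H^*(A)$ turns cup product with $l$ into $\iota_l$. So for a line bundle $L$ on $\wh A$ with class $X$, the autoequivalence $\Phi_P\circ(L\otimes\,\cdot\,)\circ\Phi_P^{-1}$ acts as $e^X$. $\Box$

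\sect{3. The algebraic group $\U$ and its Neron--Severi ideal.}

\no{3.1.} Let $F=\End^0(A\times\wh A)$ be the algebra of endomorphisms of $\La_\Q$ which commute with $J$. It is stable under the $Q$-adjoint $X\mapsto X^*$. Let $\U$ be the algebraic $\Q$-group defined in $F$ by $g^*g=1$; it is denoted $\U_{A,\Q}$ in \cite{GLO}. Then $\U(A)=\U(\Q)\cap\GL(\La)$.

The Lie algebra $\fu=F\cap\so(\La_\Q)$ of $\U$ contains $h$, so $\fu=\fu_{-2}\oplus\fu_0\oplus\fu_2$. By the Lefschetz theorem on $(1,1)$-classes,
$$\fu_2=NS(A)_\Q,\qquad \fu_{-2}=NS(\wh A)_\Q .$$
Let $\g$ be the Lie subalgebra generated by $\fu_2$ and $\fu_{-2}$. It is normalized by $\fu_0$, so {\it $\g$ is an ideal of $\fu$.}

Moreover $\g=\g_{NS}(A)$. Indeed, as $\kappa$ runs over the rational ample classes, the $e_\kappa$ fill a nonempty open subset of $\fu_2$. Inversion is a homeomorphism between the sets of nondegenerate elements of $\fu_2$ and of $\fu_{-2}$, so the $f_\kappa$ fill a nonempty open subset of $\fu_{-2}$. These subsets span $\fu_2$ and $\fu_{-2}$.

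\no{3.2.} If $I\in\fu_\R$ and $I^2=-1$, then $I\in\U(\R)$ and the form
$$(\lambda,\mu)_I=Q(IJ\lambda,\mu)$$
is symmetric. Let $D$ be the set of such $I$ for which this form is positive definite. The group $\U(\R)$ acts on $D$ by conjugation.

For an algebraic pair $(A,\omega)$ with $\omega=\eta+i\kappa$, put
\begin{equation}\label{I}
I_\omega=e^{-e_\eta}(f_\kappa-e_\kappa)e^{e_\eta}
=\begin{pmatrix}\kappa^{-1}\eta&-\kappa^{-1}\\ \kappa+\eta\kappa^{-1}\eta&-\eta\kappa^{-1}\end{pmatrix}.
\end{equation}
The matrix is that of \cite[8.4]{GLO}. The first expression shows that $I_\omega\in\g_\R$ and $I_\omega^2=-1$.

We follow the sign convention of \cite{GLO}, in which $\kappa\in NS(A)_\R$ is ample when $\kappa(Jl,l)>0$ for all $l\ne0$. (With the opposite convention, change the sign of $(\ ,\ )_I$.) If $\kappa$ is ample, then $I_\omega\in D$. To see this, conjugate by $e^{e_\eta}$ to make $\eta=0$. Then for $\lambda=(l,\kappa m)$ with $l,m\in V$ we have
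\begin{equation}\label{pos}
(\lambda,\lambda)_{I_{i\kappa}}=\kappa(Jl,l)+\kappa(Jm,m).
\end{equation}

Fix $I=I_\omega$ with $\kappa$ ample, and let $K$ be its centralizer in $\U(\R)$. This is a closed group of isometries of $(\ ,\ )_I$, so it is compact.

\no{3.3 Lemma.} {\it Every $I'\in D$ has the form $e^XIe^{-X}$, where $X\in\g_\R$ is self-adjoint for $(\ ,\ )_I$. Consequently every $g\in\U(\R)$ equals $e^Xk$ for such an $X$ and some $k\in K$.}

\pr Put $p=I'I^{-1}\in\U(\R)$. We have $(p\lambda,\mu)_I=(I^{-1}\lambda,I^{-1}\mu)_{I'}$, so $p$ is self-adjoint and positive for $(\ ,\ )_I$. Let $X=\frac12\log p$. It is a real polynomial in $p$, so it is self-adjoint and lies in $F_\R$. Taking logarithms in $p^*=p^{-1}$ and $IpI^{-1}=p^{-1}$ gives
$$X^*=-X,\qquad IX=-XI .$$
Hence $e^XIe^{-X}=pI=I'$. Also $(IX)^*=XI=-IX$, so $IX\in\fu_\R$. Since $I$ lies in the ideal $\g_\R$,
$$X=-\tfrac12[I,IX]\in\g_\R .$$
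For the last assertion take $I'=gIg^{-1}$. $\Box$

\no{3.4 Lemma.} {\it The Lie algebra $\g$ is semisimple, and $\g_\R$ has no compact factors. One has $\fu=\g\oplus\mathfrak c$, where $\mathfrak c$ is an ideal and $\mathfrak c_\R$ is the Lie algebra of a compact subgroup of $\U(\R)$.}

\pr The adjoint of $X\in\fu_\R$ for $(\ ,\ )_I$ is $-IXI^{-1}$. Since $I=e^{\pi I/2}$, this operation preserves $\g_\R$. So the form $\tr(XY)$ is nondegenerate on $\g$, which implies that $\g$ is reductive \cite[\S6.4]{Bou}. It is perfect because $h\in\g$ and $[h,\fu_{\pm2}]=\fu_{\pm2}$. Hence it is semisimple. The nilpotent elements which generate $\g_\R$ project to zero in any compact factor, so there is no such factor.

A semisimple ideal is complemented by its centralizer $\mathfrak c$. The centralizer of $\g$ in $\U(\R)$ commutes with $I$, so it is a closed subgroup of $K$. $\Box$

\sect{4. The Zariski closures of $Spin(A)$ and $\U(A)$.}

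\no{4.1.} We need two basic facts on algebraic groups over $\Q$. A perfect Lie subalgebra of $\mathfrak{gl}_N$ is the Lie algebra of a connected algebraic subgroup \cite[7.9]{Bo}. An algebraic subgroup of $\GL_N$ is the stabilizer of a rational line in some representation of $\GL_N$ defined over $\Q$ (Chevalley, \cite[5.1]{Bo}).

Let $G\subset\GL(\La_\Q)$ be the connected group with Lie algebra $\g$. It is semisimple, so it has no nontrivial characters. Therefore $G$ is the stabilizer of a rational {\it vector} $m$ in a representation of $\GL(\La_\Q)$.

\no{4.2 Lemma.} {\it The subgroup $\U(A)\cap G(\Q)$ has finite index in $\U(A)$.}

\pr Taking inverses in Lemma 3.3 gives $\U(\R)\subseteq K\cdot G(\R)$. So the orbit $\U(A)m$ lies in the compact set $Km$. The coordinates of $gm$ are fixed polynomials over $\Q$ in $\det(g)^{-1}$ and the entries of $g$. Hence they have bounded denominators for $g\in\GL(\La)$. The orbit is therefore finite. $\Box$

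\no{4.3. Proof of Theorem 0.3 b).} By 3.1 and 3.4 it suffices to prove, under the identification of 1.2, that
$$\g\ \subseteq\ \Lie\ol{Spin(A)}\ \subseteq\ \Lie\ol{\U(A)}\ \subseteq\ \g .$$

Let $X$ be as in Lemma 2.4. Then $e^{tX}$ is polynomial in $t$ and belongs to $Spin(A)$ for $t\in\Z$, so it belongs to $\ol{Spin(A)}$ for all $t$. Such elements $X$ generate $\g$. This gives the first inclusion.

By a), every element of $Spin(A)$ has determinant $\pm1$, normalizes $\La_\C$, and acts on it by an element of $\ol{\U(A)}$. These conditions are Zariski closed. So every element of $\Lie\ol{Spin(A)}$ is a traceless operator whose bracket on $\La_\Q$ is an element of $\Lie\ol{\U(A)}$. This is the second inclusion.

The third inclusion follows from Lemma 4.2. $\Box$

\no{4.4 Remark.} Together with Lemma 3.4, this shows that $\ol{\U(A)}$ is, up to isogeny, the product of the noncompact factors of $\U$. This is \cite[7.2.1b)]{GLO}.

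\sect{5. The complexified ample cone as a homogeneous space.}

\no{5.1 Theorem.} {\it Let $C^\pm$ be the set of $\eta+i\kappa\in NS(A)_\C$ with $\pm\kappa$ ample. The formula
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\omega=(c+d\omega)(a+b\omega)^{-1}$$
defines an action of $\U(\R)$ on each of $C^+$ and $C^-$. The subgroup $\ol{\U(A)}(\R)$ is already transitive, and the stabilizers in $\U(\R)$ are maximal compact subgroups.}

\pr By complex conjugation it suffices to treat $C^+$. The $(-i)$-eigenspace of $I_\omega$ is the graph of $\omega:V_\C\to V_\C^*$. This is immediate for $\eta=0$, and $e^{-e_\eta}$ takes the graph of $i\kappa$ to that of $\eta+i\kappa$. In particular the map $C^+\to D$, $\omega\mapsto I_\omega$, is injective.

It is also surjective (compare \cite[9.4.1, 9.4.2]{GLO}). Let $I'=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in D$, so that $b^t=-b$, $d=-a^t$ and $ab+bd=0$. For $0\neq x\in V^*$ we have $x(bJx)=(x,x)_{I'}>0$. So $b$ is invertible, and $\kappa=-b^{-1}\in NS(A)_\R$ is ample by (\ref{pos}) with $l=0$. The map $\eta=db^{-1}=-b^{-1}a$ is skew and lies in $F_\R$, so $\eta\in NS(A)_\R$. By (\ref{I}), the complex structures $I'$ and $I_{\eta+i\kappa}$ agree on $V^*$. Hence they agree on $V^*+I'V^*=\La_\R$.

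Now let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\U(\R)$ and write $gI_\omega g^{-1}=I_{\omega'}$. Then $g$ takes the graph of $\omega$ to the graph of $\omega'$. This says that $a+b\omega$ is invertible and that $\omega'$ is given by the stated formula. Transitivity follows from Lemma 3.3 and Theorem 0.3 b).

The stabilizer of $\omega$ is the compact group $K$ of 3.2. By Lemma 3.3, any larger subgroup contains $e^X$ for a nonzero self-adjoint $X$, and the powers of $e^X$ are unbounded. $\Box$

\sect{6. Mirror symmetry.}

\no{6.1. Proof of Theorem 0.3 c).} Conjugation by $\beta$ preserves traces and induces $\alpha$ on $\La_A$. By 1.2, the relation $\alpha J_A\alpha^{-1}=I_{\omega_B}$ therefore gives $\beta J_A\beta^{-1}=I_{\omega_B}$ on $H^*(B,\R)$. Exponentiating on cohomology, we get
\begin{equation}\label{circle}
\beta\,e^{\theta J_A}\beta^{-1}=e^{\theta I_{\omega_B}},\qquad\theta\in\R .
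\end{equation}
Since $J_A$ acts as a derivation, $e^{\theta J_A}$ is the circle which defines $Hdg_A$. Since $I_{\omega_B}\in\g_{NS}(B)_\R$, the right side lies in $\ol{Spin(B)}(\R)$ by b). Thus $\beta^{-1}\ol{Spin(B)}\beta$ is a $\Q$-group containing the circle, and so it contains $Hdg_A$. The other inclusion follows by exchanging $A$ and $B$.

Now put $\theta=\pi$ in (\ref{circle}). On the left, $e^{\pi J_A}=\varepsilon$. Write $\omega_B=\eta+i\kappa$ and integrate the triple $(e_\kappa,h,f_\kappa)$ to an action of $\mathrm{SL}_2(\R)$ on $H^*(B,\R)$. Then $e^{\pi(f_\kappa-e_\kappa)}$ is the image of $-1\in\mathrm{SL}_2(\R)$, which acts as $(-1)^h=(-1)^n\varepsilon$. This operator commutes with $e_\eta$, so $e^{\pi I_{\omega_B}}=(-1)^n\varepsilon$ by (\ref{I}). Hence $\beta\varepsilon=(-1)^n\varepsilon\beta$. This completes the proof of Theorem 0.3. $\Box$

\sect{APPENDIX (comparison with Orlov's homomorphism).}

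\no{A.1.} Put $T=A\times\wh A$. On $T\times A\times A$, with coordinates $(a,\hat a,a_1,a_2)$, consider $S=s^*\cO_\Delta\otimes P$. Here $s$ is the map to $(a_1+a,a_2)$, and $P$ is pulled back along $(a_1,\hat a)$. For an autoequivalence $\Phi_E$, let $Ad_E$ be the functor on $D^b(A\times A)$ which conjugates kernels by $E$.

Orlov \cite[Lemma 2.7, Theorem 2.10, \S4]{Or2} proves that there are $\gamma(E)\in\U(A)$ and a line bundle $L$ on $T$ such that
\begin{equation}\label{orl}
Ad_E\circ\Phi_S\ \cong\ \Phi_S\circ\gamma(E)_*\circ(L\otimes\,\cdot\,),
\end{equation}
and that every element of $\U(A)$ is of the form $\gamma(E)$. The following is a shortened form of the comparison made in \cite[4.3.7]{GLO}.

\no{A.2 Proposition.} {\it One has $r(\phi_E)=\gamma(E)$. Hence $Spin(A)$ is the full preimage of $\U(A)$ in $Spin(\La,Q)$.}

\pr Put $\delta=\ch(\cO_\Delta)$, so that $v_\delta=\mathrm{id}$ and $\ch(S)=s^*\delta\cup e^{c_1(P)}$. View $\lambda=(l,x)\in\La=H_1(T,\Z)$ as a class in $H^{4n-1}(T,\Z)$. Up to a sign independent of $\lambda$, the class $\phi_S(\lambda)$ is obtained by contracting $\ch(S)$ with $\lambda$ and restricting to $\{0\}\times A\times A$. By the Leibniz rule the result is $(\iota_l-x\cup)\,\delta$, the operators acting on the first factor. By (\ref{corr}), this class defines the operator $-\lambda\varepsilon$ on $H$.

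Apply the cohomological form of (\ref{orl}) to $\lambda$. Multiplication by $\ch(L)$ is the identity on $H^{4n-1}(T)$, and $Ad_E$ conjugates operators by $\phi_E$, which commutes with $\varepsilon$. We get $\phi_E\lambda\phi_E^{-1}=\gamma(E)\lambda$.

So $r$ is onto $\U(A)$. The kernel of the action of $Spin(\La,Q)$ on $\La$ is $\{\pm1\}\subset Spin(A)$, and the last assertion follows. $\Box$

\begin{thebibliography}{GLO}

\bibitem[AT]{AT} N. Addington, R. Thomas, {\it Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014), 1885--1927.

\bibitem[At]{At} M. Atiyah, {\it K-theory}, Benjamin, 1967.

\bibitem[Bo]{Bo} A. Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bou]{Bou} N. Bourbaki, {\it Lie groups and Lie algebras}, Chapter I.

\bibitem[BF]{BF} R.-O. Buchweitz, H. Flenner, {\it A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003), 135--210.

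\bibitem[GLO]{GLO} V. Golyshev, V. Lunts, D. Orlov, {\it Mirror symmetry for abelian varieties}, J. Algebraic Geom. 10 (2001), 433--496; arXiv:math/9812003.

\bibitem[Hua]{Hua} S. Huang, {\it A note on a question of Markman}, J. Pure Appl. Algebra 225 (2021).

\bibitem[Huy]{Huy} D. Huybrechts, {\it Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[LL]{LL} E. Looijenga, V. Lunts, {\it A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997), 361--412.

\bibitem[Lu]{Lu} V. Lunts, {\it Neron--Severi Lie algebra, autoequivalences of the derived category, and monodromy}, arXiv:2009.09262.

\bibitem[Ma]{Ma} E. Markman, {\it Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.

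\bibitem[Mu]{Mu} S. Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Or1]{Or1} D. Orlov, {\it Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem[Or2]{Or2} D. Orlov, {\it Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002), 569--594.

\bibitem[Po1]{Po1} A. Polishchuk, {\it Biextensions, Weil representation on derived categories, and theta-functions}, Ph.D. thesis, Harvard University, 1996.

\bibitem[Po2]{Po2} A. Polishchuk, {\it Phases of Lagrangian-invariant objects in the derived category of an abelian variety}, Kyoto J. Math. 54 (2014), 427--482.

\bibitem[Ro]{Ro} R. Rouquier, {\it Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011), 713--751.

\bibitem[Ta]{Ta} L. Taelman, {\it Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023), 2649--2693.

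\end{thebibliography}
\end{document}
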